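\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\Swap}{\operatorname{Swap}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Bounded Regret in General-Sum Games\\without a Common Learning Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Must the other players run your algorithm for your regret to stay bounded? The recent horizon-independent bounds in general-sum games, including that of \citet{Ha26} for Optimistic Hedge, prescribe the rule of every player. We remove this requirement. We give one uncoupled rule with the following guarantee under expected loss-vector feedback: if any subset of the players uses it, and the rest use arbitrary, unknown, real-analytic rules, then every user has bounded \emph{swap} regret. The other players may run Hedge or Optimistic Hedge with any step size, or a recurrent neural network. They may collude, and their play may be chaotic. The same rule has $O(\sqrt T)$ swap regret against arbitrary losses. Analyticity cannot be weakened to smoothness: a single $C^\infty$ opponent forces $\Omega(\sqrt T)$ regret on every learner. The main ingredient is a model-free forecaster whose total squared error is finite on every partially observed analytic system with a compact semianalytic state space. Its analysis rests on Frisch's Noetherianity theorem, so the constant depends on the opponents' rules in a way that we do not quantify.
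\end{abstract}

\section{Introduction}

A no-regret guarantee is attractive because it belongs to one player: it holds whatever the others do \citep{CBL06}. The price is a regret of order $\sqrt T$. Self-play removes this price. When all players follow a suitable optimistic rule, their regrets are bounded uniformly in the horizon \citep{LFO26,ALM26,SP26,Ha26,HL26,Mai26}.

These bounds, however, belong to the group. They need all players to adopt the same rule, with suitably small step sizes, and one outsider can destroy them. For example, suppose that an opponent alternates between her two actions in matching pennies. Then Optimistic Hedge leans toward the wrong action in every round after the first, and has linear regret at every constant step size. Yet this opponent is far from adversarial. Like most learning agents, she carries a finite-dimensional state and updates it by a formula. This leads to our question:
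\begin{center}\itshape
Can a player keep her regret bounded without knowing or choosing\\ the learning rules of the other players?
\end{center}

\paragraph{Contributions.} We show that she can, whenever those rules are real analytic.
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item \textbf{Bounded swap regret in mixed populations.} One rule gives bounded swap regret to all of its users, in every game and against every analytic behavior of the remaining players (Theorem~\ref{thm:main}). The users need not know who else uses the rule.
\item \textbf{A universal forecaster for analytic systems.} Sparse combinations of past observations predict any analytic system with finite total squared error (Theorem~\ref{thm:forecast}). We assume no stability, observability or genericity.
\item \textbf{A sharp regularity threshold.} Against $C^\infty$ rules, nothing better than the adversarial rate is possible (Theorem~\ref{thm:lower}).
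\end{enumerate}
Section~\ref{sec:related} discusses earlier work. Sections~\ref{sec:prelim} and~\ref{sec:main} give the model, the rule and the results. Section~\ref{sec:overview} presents the argument, and the appendices complete the proofs.

\section{Related work}\label{sec:related}

\textbf{Regret in self-play.}
\citet{SALS15} obtained $O(T^{1/4})$ individual regret, and \citet{DFG21} reduced this to polylogarithmic. Horizon-independent bounds were proved by \citet{LFO26} and \citet{ALM26}, improved to $O(\sqrt n\log d)$ by \citet{SP26} and \citet{HL26}, and obtained for swap regret by \citet{Mai26}. For Optimistic Hedge with a constant step size, \citet{Ha26} proved an $O_{n,d}(1)$ bound, and \citet{DEEK26} showed that its constant must be exponential once there are three players. Table~\ref{tab} lists what these results ask of the other players.

\textbf{Departures from self-play.}
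Some analyses let each player choose within a prescribed optimistic family \citep{SALS15,SPF25}. Others degrade with the total deviation from the prescribed play \citep{TIL24}, or with the variation of the losses \citep{CYL12,RS13}. An opponent who keeps cycling under another rule can make both quantities linear in $T$. Bayesian learning predicts opponents from a class that carries enough prior mass \citep{KL93}, but exact optimization and prediction are hard to reconcile when the class must contain the learners themselves \citep{Nac97,FY01}. Our learners make only a small response to their forecasts, and this is what lets them predict one another.

\textbf{Forecasting dynamical systems.}
Predicting from similar episodes in the past is the method of analogues of \citet{Lor69}; see also \citet{FS87}. Its usual justification is the embedding theorem of \citet{Tak81}, which needs genericity. For linear systems, \citet{WRMD05} express new trajectories as combinations of recorded ones. \citet{Son79} used Noetherianity to obtain finite observation windows for polynomial systems. \citet{DBH25} give online prediction guarantees for nonexpansive dynamics. Our systems may be expanding, and our error is bounded rather than sublinear.

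\textbf{Closest prior work.}
We build on two papers. From \citet{Ha26} we take the idea of viewing play as an analytic recurrence on a compact set that includes the loss table, and of applying the theorem of \citet{Fri67} to it. From \citet{SP26} we take the multiplicative optimistic correction and the use of a potential with a reciprocal tail. We apply these to pairwise regrets, in the manner of \citet{HM00} and \citet{CBL03}, and analyze the result with the Markov chain tree theorem, as \citet{ADF22} do. The new parts are the forecaster and the description of a mixed population as a perturbed analytic system.

\begin{table}[t]\centering\small
\caption{Horizon-independent regret in general-sum games with $n$ players and at most $d$ actions each. In the last row, the constant depends on the other players' rules but not on the game.}\label{tab}
\begin{tabular}{@{}llll@{}}\toprule
Reference & The other players use & Regret & Bound\\\midrule
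\citet{LFO26,ALM26} & the same rule & external & $\mathrm{poly}(n,\log d)$\\
\citet{Ha26} & the same rule & external & $O_{n,d}(1)$\\
\citet{SP26,HL26} & the same rule & external & $O(\sqrt n\log d)$\\
\citet{Mai26} & the same rule & swap & $\mathrm{poly}(n,d)$\\
This work & the same rule & swap & $O(nd^2\log d)$\\
This work & the same or any analytic rule & swap & $O(1)$\\\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
There are $n\ge2$ players, and player $i$ has $d_i$ actions, where $2\le d_i\le d$. We write $\Delta_q$ for the probability simplex in $\R^q$. A set is \emph{semianalytic} if it is locally a finite union of sets cut out by finitely many real-analytic equations and inequalities. A map on a compact set is \emph{analytic} if it extends real analytically to an open neighborhood. Such maps are Lipschitz and closed under composition.

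\paragraph{Losses and regret.}
A game is a loss table $g\in\cG:=[0,1]^{n\prod_jd_j}$. In round $t$ the players choose $x_j^t\in\Delta_{d_j}$ simultaneously. Player $i$ then sees only her expected loss vector $\ell_i^t=\ell_i(g,x_{-i}^t)\in[0,1]^{d_i}$. By multilinearity,
\begin{equation}\label{eq:multi}
\norm{\ell_i(g,x_{-i})-\ell_i(g,x'_{-i})}_\infty\le\sum_{j\ne i}\norm{x_j-x_j'}_1 .
\end{equation}
Her \emph{swap regret}, which is at least her external regret, is
\[
\Swap_i(T):=\sum_a\max_b\sum_{t=1}^Tx_{i,a}^t\,(\ell_{i,a}^t-\ell_{i,b}^t).
\]

\paragraph{The other players.}
A nonempty set $\cL\subseteq[n]$ of \emph{learners} uses our rule. The remaining players are \emph{outsiders}.

\begin{definition}[Analytic population]\label{def:pop}
An analytic population consists of a compact semianalytic set $Z$ and analytic maps
\[
X:Z\to\prod_{j\notin\cL}\Delta_{d_j},\qquad U:Z\times\cG\times\prod_{j\in[n]}\Delta_{d_j}\to Z .
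\]
The outsiders \emph{follow it with drift $V_T$} if they play $X(z^t)$ in round $t$, for some states $z^t\in Z$, and
\[
V_T=\sum_{t=1}^{T-1}\norm{z^{t+1}-U(z^t,g,x^t)}_2^2 .
\]
\end{definition}

Separate rules combine into one population by taking products. The definition also lets the outsiders share a state, know the game, and see all mixed strategies. Here are some examples.
\begin{itemize}[itemsep=0pt]
\item Hedge and Optimistic Hedge with any constant step size have zero drift. The state is the current strategy and the last loss vector. Large step sizes can produce chaos \citep{PPP17}.
\item Logit fictitious play has zero drift, with the average loss vector and $1/t$ as its state. So does a recurrent network with $\tanh$ units and a softmax output.
\item Hedge with step sizes $\eta/\sqrt t$ has bounded drift (Appendix~\ref{app:lower}).
\item An arbitrary player fits with $z=x_j$ and $U(z,\cdot,\cdot)=z$. Her drift is her total squared movement.
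\end{itemize}

\paragraph{The forecaster.}
The forecaster sees a sequence $y^1,y^2,\ldots\in[0,1]^d$. Put $y^t=0$ for $t\le0$. For integers $k,m\ge1$, the \emph{analogue forecaster} $P_{k,m}$ uses the windows $Y^t:=(y^{t-m},\ldots,y^{t-1})$ and penalties $p_1,p_2,\ldots$, initially zero. In round $t$ it does the following.
\begin{enumerate}[itemsep=0pt]
\item Choose $S_t\subseteq\{1,\ldots,t-1\}$ with $|S_t|\le k$, and $\lambda\in[-2,2]^{S_t}$, to minimize
\[
\Bigl\lVert Y^t-\sum_{\tau\in S_t}\lambda_\tau Y^\tau\Bigr\rVert_\infty+\max_{\tau\in S_t}p_\tau .
\]
Call the minimum $J_t$. The empty set is allowed, with penalty zero, so $J_t\le1$.
\item Predict $\hat y^t$, the vector $\sum_{\tau\in S_t}\lambda_\tau y^\tau$ clipped to $[0,1]^d$. Let $e_t:=\norm{y^t-\hat y^t}_\infty$.
\item If $e_t>2mJ_t$, raise an \emph{alarm}: set $p_\tau\leftarrow e_t/m$ for all $\tau\in S_t$.
\end{enumerate}
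Give $P_{k,m}$ the weight $2^{k+m}$, and give the forecaster $P_0$ that predicts $y^{t-1}$ the weight $1$. The \emph{score} of a forecaster $P$ of weight $W_P$ after round $t$ is $W_P(1+E_P(t))$, where $E_P(t)$ is its total squared $\ell_\infty$ error so far. The \emph{universal forecaster} follows, in each round, a forecaster of least score.

\paragraph{The learning rule.}
Let $\psi(v)=e^v$ for $v\ge0$ and $\psi(v)=1/(1-v)$ for $v\le0$. Let $\eta_0:=1/(8nd)$. A learner starts with $\eta=\eta_0$, $B=0$ and $R_{ab}=0$ for all actions $a\ne b$. In each round she does the following.
\begin{enumerate}[itemsep=0pt]
\item Obtain a forecast $\hat\ell$ from the universal forecaster, run on her own past loss vectors.
\item Set $w_{ab}=\psi'(\eta R_{ab}/8)$. Play the stationary distribution $x$ of the Markov chain that moves from $a$ to $b$ at rate $w_{ab}\bigl(1+\eta(\hat\ell_a-\hat\ell_b)\bigr)$.
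\item Observe $\ell$. Add $x_a(\ell_a-\ell_b)$ to each $R_{ab}$, and add $\norm{\ell-\hat\ell}_\infty^2$ to $B$.
\item If $\eta^2B\ge1$, start a new \emph{epoch}: halve $\eta$, and reset $R$ and $B$ to zero. The forecaster is not reset.
\end{enumerate}
The rule is deterministic and uncoupled, and its only inputs are $n$ and $d$.

\section{Main Result}\label{sec:main}

\begin{theorem}[Bounded swap regret in mixed populations]\label{thm:main}
Fix the action counts, the bound $d$, the set $\cL$ of learners, and an analytic population. There is $C_\star<\infty$, depending only on these data, with the following property. In every game, if the outsiders follow the population with drift $V_T$, then
\[
\Swap_i(T)\le C_\star\sqrt{1+V_T}\qquad\text{for all }i\in\cL\text{ and }T\ge1 .
\]
Moreover, the following bounds hold with universal constants.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item If all players are learners, then $\Swap_i(T)=O(nd^2\log d)$.
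\item Against arbitrary losses, a learner has $\Swap_i(T)=O(nd^2\log d+d\log d\,\sqrt T)$.
\end{enumerate}
\end{theorem}

The learners do not know $\cL$, the population, its dimension or its state. Under the time-averaged distribution $\frac1T\sum_{t\le T}\bigotimes_jx_j^t$, the largest gain of player $i$ from remapping her actions is $\Swap_i(T)/T$. This gives the next statement.

\begin{corollary}[Correlated equilibrium constraints]
If $\sup_TV_T<\infty$, then time-averaged play satisfies the correlated equilibrium constraints of every learner up to an error $O(1/T)$.
\end{corollary}

Theorem~\ref{thm:main} rests on a result that does not involve games.

\begin{theorem}[Universal forecasting]\label{thm:forecast}
Let $K\subset\R^q$ be compact and semianalytic, and let $F:K\to K$ and $H:K\to\R^d$ be analytic. There is $C<\infty$, depending only on $(K,F,H)$, with the following property. For any sequences $s^t\in K$ and $y^t\in[0,1]^d$, put
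\[
\nu_t:=\norm{y^t-H(s^t)}_\infty+\norm{s^t-F(s^{t-1})}_2 ,
\]
omitting the second term for $t=1$. Then the universal forecaster, which sees only the $y^t$, satisfies
\[
\sum_{t=1}^T\norm{y^t-\hat y^t}_\infty^2\le C\Bigl(1+\sum_{t=1}^T\nu_t^2\Bigr)\qquad\text{for all }T .
\]
\end{theorem}

Square-summable observation errors are harmless here, so the forecaster does not rely on reading exact real numbers. The last result shows that the regularity assumption is needed.

\begin{theorem}[Smoothness is not enough]\label{thm:lower}
In matching pennies there is an opponent whose state lies on a circle, with $U$ polynomial, $X$ of class $C^\infty$ and zero drift, that has the following property. For every learning rule, some initial state makes the external regret at least $\sqrt T/4$ for infinitely many $T$. The same holds with a piecewise-linear $X$.
\end{theorem}

\begin{remark}[The form of the bound]
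The constant $C_\star$ must depend on the population, because every finite sequence of play is generated by an analytic population with finite $Z$. The square root is also necessary. An outsider who picks random pure actions in matching pennies for $V$ rounds, and then plays uniformly, has drift $O(V)$ and forces expected regret $\Omega(\sqrt V)$.
\end{remark}

\begin{remark}[Computation]
Examine the forecasters in order of weight, and stop when the weight exceeds the best score found. Then $P_{k,m}$ is simulated only if $2^{k+m}$ is at most the least score, which is at most $t$ in round $t$. Simulating it up to round $t$ takes $O(t^{k+1})$ small linear programs. If the drift is bounded, our proof shows that the least score is bounded, so the work per round is polynomial in $t$, with an exponent depending on the population. In the worst case it is $t^{O(\log t)}$.
\end{remark}

\section{Proof Overview}\label{sec:overview}

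The proof closes a loop among three quantities. Forecast error controls regret and the number of epochs. The number of epochs controls how far play departs from an analytic system. That departure controls forecast error. The first link is logarithmic and the other two are linear, so all three quantities stay bounded, however large the constants are.

\subsection{Reduction to Forecast Error}

Let $\mathcal T_i$ be the set of rooted spanning trees on the actions of player $i$, with edges directed toward the root. For a distribution $\rho$ on $\mathcal T_i$, a number $\eta\in[0,\eta_0]$ and a vector $\mu\in[0,1]^{d_i}$, let $\Pi(\rho,\eta,\mu)$ be the law of the root of a random tree $\sigma$, drawn with probability proportional to
\begin{equation}\label{eq:Pi}
\rho(\sigma)\prod_{(a,b)\in\sigma}\bigl(1+\eta(\mu_a-\mu_b)\bigr).
\end{equation}
The Markov chain tree theorem says that the stationary probability of a state of an irreducible chain is proportional to the sum, over trees rooted at that state, of the product of the rates on the edges \citep{AT89}. Hence learner $i$ plays
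\[
x_i^t=\Pi(\rho_i^t,\eta_i^t,\hat\ell_i^t),\qquad\text{where}\quad\rho_i^t(\sigma)\propto\prod_{(a,b)\in\sigma}w_{i,ab}^t .
\]
This splits her play into a fixed analytic response $\Pi$ and a parameter $(\rho,\eta)$. The next lemma says that the parameter moves little. Write $e_i^t:=\norm{\ell_i^t-\hat\ell_i^t}_\infty$ and $E_i:=\sum_{t\le T}(e_i^t)^2$. Let $N_i$ be the number of her epochs that meet $\{1,\ldots,T\}$.

\begin{lemma}[Regret and movement]\label{lem:learner}
For arbitrary losses and forecasts in $[0,1]^{d_i}$,
\begin{gather}
\Swap_i(T)\le16d\log(2d^2)\max\{8nd,\,2\sqrt{E_i}\},\qquad N_i\le2+\log(1+\eta_0^2E_i),\label{eq:regret}\\
\sum_{t=1}^T(\eta_i^te_i^t)^2\le2N_i,\qquad\sum_{t=2}^T\norm{\rho_i^t-\rho_i^{t-1}}_1^2\le9d^2N_i .\label{eq:move}
\end{gather}
\end{lemma}

The strategy $x_i^t$ itself need not settle. Against a chaotic opponent it may keep jumping forever.

\subsection{The Population as an Analytic System}

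The forecaster is far from analytic, so one learner is not an analytic opponent for another. The way around this is that a learner who forecasts well behaves as if she responded to her true current loss. That idealized behavior is defined by a contractive implicit equation, like the clairvoyant update of \citet{PSS22}, and it is analytic.

\begin{lemma}[Closed loop]\label{lem:loop}
There are a compact semianalytic set $K$, analytic maps $F:K\to K$ and $H_i:K\to\R^{d_i}$ for $i\in\cL$, and a constant $C$, depending only on the data fixed in Theorem~\ref{thm:main}, with the following property. Every run has states $s^t\in K$ such that, for each $i\in\cL$, the perturbations $\nu_t$ of Theorem~\ref{thm:forecast} with $y^t=\ell_i^t$ and $H=H_i$ satisfy
\[
\sum_{t=1}^T\nu_t^2\le C\Bigl(V_T+\max_{j\in\cL}N_j\Bigr).
\]
\end{lemma}

\subsection{Superposition and Novelty}

We turn to Theorem~\ref{thm:forecast}. We use Frisch's theorem in the following form \citetext{\citealp[Theorem~I.9]{Fri67}; \citealp[Theorem~5.5]{Ha26}}.

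\begin{theorem}[Frisch]\label{thm:frisch}
Let $D_0,D_1,\ldots$ be analytic maps from a compact semianalytic set to $\R^d$. Then there are $m_0\ge1$ and scalar analytic functions $c_r$ on that set such that $D_{m_0}=\sum_{r<m_0}c_rD_r$.
\end{theorem}

We apply it to several trajectories at once. Write $H^{(r)}:=H\circ F^r$. The result is that a sparse linear relation which holds along a long enough window persists for one more step, although the system is nonlinear.

\begin{lemma}[Superposition]\label{lem:super}
For every $k\ge1$ there is $m\ge1$ such that, for all $s,s_1,\ldots,s_k\in K$ and $\lambda\in[-2,2]^k$,
\[
\Bigl\lVert H^{(m)}(s)-\sum_j\lambda_jH^{(m)}(s_j)\Bigr\rVert_\infty\le m\max_{0\le r<m}\Bigl\lVert H^{(r)}(s)-\sum_j\lambda_jH^{(r)}(s_j)\Bigr\rVert_\infty .
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:frisch} to $D_r=H^{(r)}(s)-\sum_j\lambda_jH^{(r)}(s_j)$ on $K^{k+1}\times[-2,2]^k$. Take an integer $m\ge m_0$ that is at least the maximum of $\sum_r|c_r|$ on this set. Evaluate the relation at the images of $s,s_1,\ldots,s_k$ under $F^{m-m_0}$.
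\end{proof}

Next we need good combinations to be available in most rounds. Given $\Psi:K\to\R^{q'}$, call a sequence $s_1,s_2,\ldots$ in $K$ \emph{$\varepsilon$-novel} if no $\Psi(s_t)$ is within $\ell_\infty$ distance $\varepsilon$ of a combination of at most $k$ earlier vectors $\Psi(s_\tau)$ with coefficients in $[-2,2]$.

\begin{lemma}[Novelty is rare]\label{lem:novel}
Let $K\subset\R^q$ be compact, and let $k=\binom{2q}{q}$. For every analytic $\Psi:K\to\R^{q'}$ there is $C_\Psi$ such that, for all $\varepsilon\in(0,1]$, every $\varepsilon$-novel sequence has at most $C_\Psi/\varepsilon$ terms.
\end{lemma}

It is essential that $k$ does not depend on $\Psi$. We choose $k$ first, then $m$, and then $\Psi$. A nearest-neighbor forecaster would give a count of order $\varepsilon^{-q}$, which is too large for a finite squared error.

\subsection{From the Two Lemmas to the Forecast Bound}

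One difficulty remains. A past window may have been perturbed, and the forecaster cannot see this. The penalties prevent such a window from doing damage repeatedly.

\begin{proof}[Proof of Theorem~\ref{thm:forecast}]
Take $k=\binom{2q}{q}$, take $m$ from Lemma~\ref{lem:super}, and put $\Psi=(H^{(0)},\ldots,H^{(m-1)})$. We first bound the errors $e_t$ of $P_{k,m}$. Set $s^t=s^1$ for $t\le0$, and define
\[
\delta_t:=\max_{0\le r\le m}\norm{y^{t-m+r}-H^{(r)}(s^{t-m})}_\infty,\qquad D:=\sum_{t=1}^T\delta_t^2 .
\]
Thus $Y^t$ is within $\delta_t$ of $\Psi(s^{t-m})$, and $y^t$ is within $\delta_t$ of $H^{(m)}(s^{t-m})$. Since $F$ and $H$ are Lipschitz, $\delta_t\le C\sum_{r=t-m}^t\nu_r$ for $t>m$. Also $\delta_t\le C$ for $t\le m$. Hence $D\le C(1+\sum_{t\le T}\nu_t^2)$, and it suffices to prove $\sum_{t\le T}e_t^2\le C(1+D)$.

\emph{Step 1: rounds with an alarm.} Clipping does not increase the error, so Lemma~\ref{lem:super} gives
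\[
e_t\le mJ_t+(m+1)(2k+1)\max_{\tau\in S_t\cup\{t\}}\delta_\tau .
\]
In a round with an alarm, $mJ_t<e_t/2$. Therefore $e_t\le c\,\delta_\tau$ for some $\tau\in S_t\cup\{t\}$, where $c=2(m+1)(2k+1)$. Charge the alarm to this $\tau$.

An alarm with $\tau\in S_t$ sets $p_\tau$ to $e_t/m>2J_t$, which is at least twice its previous value. So the errors of successive alarms with $\tau\in S_t$ more than double. The alarms charged to $\tau$ are some of these, and possibly round $\tau$ itself. Their squared errors sum to at most $(\frac43+1)c^2\delta_\tau^2$. Let $\bar p_\tau$ be the penalty of $\tau$ after round $T$. Each alarm sets at most $k$ penalties, so
\begin{equation}\label{eq:alarm}
\sum_{t\le T\text{ with alarm}}e_t^2\le3c^2D,\qquad\sum_{\tau\le T}\bar p_\tau^2\le3kc^2D .
\end{equation}

\emph{Step 2: the other rounds.} Here $e_t\le2mJ_t$. Put $c'=2k+3$. For $\varepsilon\in(0,1]$, let
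\[
A_\varepsilon:=\{t\le T:\ J_t>c'\varepsilon,\ \ \delta_t\le\varepsilon,\ \ \bar p_t\le\varepsilon\}.
\]
The sequence $(s^{t-m})_{t\in A_\varepsilon}$ is $\varepsilon$-novel. Otherwise, for some $t\in A_\varepsilon$, a combination of at most $k$ earlier windows from $A_\varepsilon$ would match $Y^t$ to within $(2k+2)\varepsilon$. Penalties never decrease, so those windows would have penalties at most $\varepsilon$ in round $t$. This would give $J_t\le c'\varepsilon$. By Lemma~\ref{lem:novel}, therefore,
\[
\#\{t\le T:J_t>c'\varepsilon\}\le C_\Psi/\varepsilon+\#\{t\le T:\delta_t>\varepsilon\}+\#\{t\le T:\bar p_t>\varepsilon\}.
\]
Multiply by $2\varepsilon$ and integrate over $(0,1]$. Since $J_t\le1$, we get
\[
\sum_{t\le T}(J_t/c')^2\le2C_\Psi+D+\sum_{t\le T}\bar p_t^2 .
\]
Together with \eqref{eq:alarm}, this proves the bound for $P_{k,m}$.

\emph{Step 3: selection.} Let $M$ be the least score after round $T$. Suppose that the universal forecaster follows $P$ for the last time in round $t\le T$. Scores never decrease, so $W_P(1+E_P(t-1))\le M$. The squared errors in the rounds spent following $P$ thus sum to at most $E_P(t)\le M/W_P$. Since $\sum_P1/W_P=2$,
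\begin{equation}\label{eq:select}
\sum_{t=1}^T\norm{y^t-\hat y^t}_\infty^2\le2\min_PW_P\bigl(1+E_P(T)\bigr).
\end{equation}
Take $P=P_{k,m}$.
\end{proof}

\paragraph{Completing the regret bound.}
Theorem~\ref{thm:forecast} and Lemmas~\ref{lem:learner} and~\ref{lem:loop} show that $E=\max_{i\in\cL}E_i$ satisfies $E\le C(1+V_T+\log(1+E))$. Appendix~\ref{app:main} derives Theorem~\ref{thm:main} from this.

\section{Discussion}

\paragraph{Implications.}
Bounded regret needs neither a common rule nor slowly moving opponents. It is enough that their behavior be analytic and finite dimensional. A player can therefore adopt the rule on her own, and the guarantee survives when others adopt it too.

\paragraph{Comparison with \citet{Ha26}.}
That paper applies Noetherianity to scaled differences of a known map near step size zero, and concludes that losses change slowly. We apply it to linear combinations of trajectories of an unknown map, with no small parameter on the outsiders' side, and conclude that losses can be forecast. Both arguments leave the constant implicit.

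\paragraph{Limitations.}
We give no estimate of $C_\star$. In pure self-play our constant is polynomial, but the specialized rules in Table~\ref{tab} are cheaper to run and have much better external regret. Our model uses expected losses, so sampled actions are not covered. Nonanalytic rules, such as projected gradient descent and regret matching, are covered only through their drift. Theorem~\ref{thm:lower} excludes a result for all piecewise-analytic rules, but not one for these particular rules.

\section{Conclusion}
A single uncoupled rule has bounded swap regret in any population made of its own users and of analytic outsiders, and no rule does so against all smooth outsiders. It remains open whether the constant and the running time can be made polynomial for specific classes of outsiders, such as Hedge with unknown step sizes.

\subsection*{AI use statement}
This paper was written by an AI system. The proofs have not been refereed or machine checked.

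\begin{thebibliography}{99}\small\setlength{\itemsep}{0pt}
\bibitem[Abbadi et al.(2026)]{ALM26} O. Abbadi, R. Laraki, P. Mertikopoulos. Constant regret in general games via higher-order optimism. arXiv:2609.04113.
\bibitem[Anagnostides et al.(2022)]{ADF22} I. Anagnostides, C. Daskalakis, G. Farina, M. Fishelson, N. Golowich, T. Sandholm. Near-optimal no-regret learning for correlated equilibria in multi-player general-sum games. STOC.
\bibitem[Anantharam and Tsoucas(1989)]{AT89} V. Anantharam, P. Tsoucas. A proof of the Markov chain tree theorem. \emph{Statist. Probab. Lett.} 8.
\bibitem[Awerbuch and Kleinberg(2008)]{AK08} B. Awerbuch, R. Kleinberg. Online linear optimization and adaptive routing. \emph{J. Comput. Syst. Sci.} 74.
\bibitem[Cesa-Bianchi and Lugosi(2003)]{CBL03} N. Cesa-Bianchi, G. Lugosi. Potential-based algorithms in on-line prediction and game theory. \emph{Mach. Learn.} 51.
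\bibitem[Cesa-Bianchi and Lugosi(2006)]{CBL06} N. Cesa-Bianchi, G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press.
\bibitem[Chiang et al.(2012)]{CYL12} C.-K. Chiang et al. Online optimization with gradual variations. COLT.
\bibitem[Dagan et al.(2026)]{DEEK26} Y. Dagan, N. Eisen, L. Erez, T. Koren. Optimistic Hedge in general-sum games: fundamental limits and regret bounds via temporal approximation. arXiv:2611.07078.
\bibitem[Daskalakis et al.(2021)]{DFG21} C. Daskalakis, M. Fishelson, N. Golowich. Near-optimal no-regret learning in general games. NeurIPS.
\bibitem[Dogariu et al.(2025)]{DBH25} E. Dogariu, A. Brahmbhatt, E. Hazan. Universal learning of nonlinear dynamics. arXiv:2508.11990.
\bibitem[Farmer and Sidorowich(1987)]{FS87} J. D. Farmer, J. Sidorowich. Predicting chaotic time series. \emph{Phys. Rev. Lett.} 59.
\bibitem[Foster and Young(2001)]{FY01} D. Foster, H. P. Young. On the impossibility of predicting the behavior of rational agents. \emph{PNAS} 98.
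\bibitem[Frisch(1967)]{Fri67} J. Frisch. Points de platitude d'un morphisme d'espaces analytiques complexes. \emph{Invent. Math.} 4.
\bibitem[Ha(2026)]{Ha26} J. Ha. A horizon-independent regret bound for Optimistic Hedge in general-sum games. arXiv:2609.22839.
\bibitem[Ha and Luo(2026)]{HL26} J. Ha, H. Luo. Cautiously adaptive Optimistic Hedge in general-sum games: constant regret and (doubly) exponential improvement. arXiv:2611.41020.
\bibitem[Hart and Mas-Colell(2000)]{HM00} S. Hart, A. Mas-Colell. A simple adaptive procedure leading to correlated equilibrium. \emph{Econometrica} 68.
\bibitem[Kalai and Lehrer(1993)]{KL93} E. Kalai, E. Lehrer. Rational learning leads to Nash equilibrium. \emph{Econometrica} 61.
\bibitem[Liu et al.(2026)]{LFO26} M. Liu, G. Farina, A. Ozdaglar. Constant individual regret in general games. arXiv:2608.31166.
\bibitem[Lorenz(1969)]{Lor69} E. Lorenz. Atmospheric predictability as revealed by naturally occurring analogues. \emph{J. Atmos. Sci.} 26.
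\bibitem[Mai(2026)]{Mai26} Mai. Preprint on constant swap regret by two-scale higher-order optimism, cited as described in arXiv:2611.07078.
\bibitem[Nachbar(1997)]{Nac97} J. Nachbar. Prediction, optimization, and learning in repeated games. \emph{Econometrica} 65.
\bibitem[Palaiopanos et al.(2017)]{PPP17} G. Palaiopanos, I. Panageas, G. Piliouras. Multiplicative weights update with constant step-size in congestion games: convergence, limit cycles and chaos. NeurIPS.
\bibitem[Piliouras et al.(2022)]{PSS22} G. Piliouras, R. Sim, S. Skoulakis. Beyond time-average convergence: near-optimal uncoupled online learning via clairvoyant multiplicative weights update. NeurIPS.
\bibitem[Rakhlin and Sridharan(2013)]{RS13} A. Rakhlin, K. Sridharan. Online learning with predictable sequences. COLT.
\bibitem[Soleymani and Piliouras(2026)]{SP26} A. Soleymani, G. Piliouras. Multiplicative optimism for constant regret in games. arXiv:2609.21976.
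\bibitem[Soleymani et al.(2025)]{SPF25} A. Soleymani, G. Piliouras, G. Farina. Cautious optimism: a meta-algorithm for near-constant regret in general games. arXiv:2506.05005.
\bibitem[Sontag(1979)]{Son79} E. Sontag. On the observability of polynomial systems, I: finite-time problems. \emph{SIAM J. Control Optim.} 17.
\bibitem[Syrgkanis et al.(2015)]{SALS15} V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. NeurIPS.
\bibitem[Takens(1981)]{Tak81} F. Takens. Detecting strange attractors in turbulence. \emph{Lecture Notes in Math.} 898.
\bibitem[Tsuchiya et al.(2024)]{TIL24} T. Tsuchiya, S. Ito, H. Luo. Corrupted learning dynamics in games. arXiv:2412.07120.
\bibitem[Willems et al.(2005)]{WRMD05} J. Willems, P. Rapisarda, I. Markovsky, B. De Moor. A note on persistency of excitation. \emph{Systems Control Lett.} 54.
\end{thebibliography}

\appendix
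\section{Proof of the main result}\label{app:main}

Fix $T$, and put $E=\max_{i\in\cL}E_i\le T$ and $N=\max_{i\in\cL}N_i$.

\paragraph{Mixed populations.}
Theorem~\ref{thm:forecast} holds for all sequences, so it does not matter that the states depend on the forecasts. Combined with Lemma~\ref{lem:loop} and \eqref{eq:regret}, it gives
\[
E\le C(1+V_T+N)\le C\bigl(3+V_T+\log(1+E)\bigr).
\]
Since $C\log(1+E)\le E/2+C'$ for a constant $C'$ depending only on $C$, we get $E\le C''(1+V_T)$. The first bound in \eqref{eq:regret} now gives $\Swap_i(T)\le C_\star\sqrt{1+V_T}$.

\paragraph{Part (b).}
Use \eqref{eq:regret} with $E_i\le T$.

\paragraph{Part (a).}
We use the notation of Appendix~\ref{app:loop}. Suppose that no step size changes between rounds $t-1$ and $t$. By \eqref{eq:multi} and \eqref{eq:lip}, the maps $\Lambda(s^t,\cdot)$ and $\Lambda(s^{t-1},\cdot)$ differ by at most $3\sum_j\norm{\rho_j^t-\rho_j^{t-1}}_1$. They are $\frac12$-contractions, so their fixed points differ by at most twice this. With \eqref{eq:track}, we get
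\[
\norm{\ell_i^t-\ell_i^{t-1}}_\infty\le2\kappa_t+2\kappa_{t-1}+6\sum_j\norm{\rho_j^t-\rho_j^{t-1}}_1 .
\]
In round $1$, and in the at most $nN$ rounds where a step size changes, bound the left side by $1$. By \eqref{eq:kappa} and \eqref{eq:move}, the forecaster $P_0$ has total squared error at most
\[
1+nN+3\,(8\cdot32+36\cdot9)\,n^2d^2N\le1800\,n^2d^2N .
\]
Now \eqref{eq:select} gives $E\le4000\,n^2d^2N$. Then \eqref{eq:regret} gives $N\le2+\log(1+63N)$, which forces $N\le8$. Hence $E=O(n^2d^2)$ and $\Swap_i(T)=O(nd^2\log d)$. \qed

\section{Preliminary lemmas}

\subsection{The response map}

If $p$ and $p'$ are distributions with $p'\propto pe^h$, then
\begin{equation}\label{eq:tilt}
\norm{p'-p}_1\le\norm h_\infty .
\end{equation}
Indeed, the velocity of the path $p_u\propto pe^{uh}$ has $\ell_1$ norm $\mathbb E_{p_u}|h-\mathbb E_{p_u}h|$. This is at most the standard deviation of $h$, and hence at most $\norm h_\infty$.

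A tree has fewer than $d$ edges, and $\eta d\le1/8$. So the product in \eqref{eq:Pi} lies in $[7/8,e^{1/8}]$. In particular, $\Pi$ is a rational map with positive denominator, and is analytic on its whole compact domain. Moreover,
\begin{equation}\label{eq:lip}
\begin{aligned}
\norm{\Pi(\rho,\eta,\mu)-\Pi(\rho,\eta,\mu')}_1&\le4d\eta\norm{\mu-\mu'}_\infty,\\
\norm{\Pi(\rho,\eta,\mu)-\Pi(\rho',\eta,\mu)}_1&\le3\norm{\rho-\rho'}_1 .
\end{aligned}
\end{equation}
For the first bound, the logarithm of each factor in \eqref{eq:Pi} changes by at most $4\eta\norm{\mu-\mu'}_\infty$, and \eqref{eq:tilt} applies. For the second, normalizing two nonnegative vectors $u,u'$ leaves them at $\ell_1$ distance at most $2\norm{u-u'}_1/\norm u_1$, and $2e^{1/8}\cdot\frac87\le3$.

\subsection{Proof of Lemma~\ref{lem:learner}}

We drop the player index.

\emph{Step 1: the scalar potential.} The function $\psi$ is $C^1$, with $0<\psi'\le\psi$. The function $\chi=\log\psi'$ is continuous, and for $v\ne0$ it satisfies $0<\chi'\le2$ and $(\chi')^2\le4\psi'$. If $|h|\le1/4$, then $\psi'\le2\psi'(v)$ between $v$ and $v+h$. Since $\psi''=\chi'\psi'$, we obtain
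\begin{equation}\label{eq:psi}
\psi(v+h)\le\psi(v)+\psi'(v)(h+2h^2),\qquad|\chi(v+h)-\chi(v)|\le|h|\sqrt{8\psi'(v)} .
\end{equation}

\emph{Step 2: one round.} Write $\gamma_{ab}=\ell_a-\ell_b$, $\hat\gamma_{ab}=\hat\ell_a-\hat\ell_b$ and $e=\norm{\ell-\hat\ell}_\infty$. Define
\[
\Phi=\sum_{a\ne b}\psi(\eta R_{ab}/8),\qquad\Gamma=\sum_{a\ne b}w_{ab}x_a\gamma_{ab}^2 .
\]
Stationarity of $x$ gives $\sum_{a\ne b}x_aw_{ab}(1+\eta\hat\gamma_{ab})\gamma_{ab}=0$. Also $2\gamma_{ab}\hat\gamma_{ab}\ge\gamma_{ab}^2-4e^2$ and $\sum w_{ab}x_a\le\Phi$. Hence
\[
\sum_{a\ne b}w_{ab}x_a\gamma_{ab}\le-\frac\eta2\Gamma+2\eta e^2\Phi .
\]
Apply \eqref{eq:psi} with $h=\eta x_a\gamma_{ab}/8$, and use $x_a^2\le x_a$. The potential $\Phi^+$ after the update, before any reset, satisfies
\begin{equation}\label{eq:pot}
\Phi^+\le\Bigl(1+\frac{\eta^2e^2}4\Bigr)\Phi-\frac{\eta^2}{32}\Gamma .
\end{equation}

\emph{Step 3: one epoch.} Within an epoch, $\sum\eta^2e^2\le1+\eta^2\le2$. This proves the first bound in \eqref{eq:move}. The epoch starts with $\Phi\le d^2$, so \eqref{eq:pot} gives $\Phi\le\exp(1/2)\,d^2\le2d^2$ throughout. Therefore
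\begin{equation}\label{eq:R}
R_{ab}\le8\log(2d^2)/\eta .
\end{equation}
Summing \eqref{eq:pot} over the epoch gives $\frac{\eta^2}{32}\sum\Gamma\le d^2+\frac12\exp(1/2)\,d^2\le2d^2$.

By \eqref{eq:psi}, one update changes the logarithm of the weight $\prod_{(a,b)\in\sigma}w_{ab}$ of a tree by at most
\[
\frac{\eta}{\sqrt8}\sum_{(a,b)\in\sigma}x_a\sqrt{w_{ab}}\,|\gamma_{ab}|\le\eta\sqrt{\Gamma/8}.
\]
The inequality is Cauchy--Schwarz, using that each action is the tail of at most one edge of $\sigma$. By \eqref{eq:tilt}, the squared $\ell_1$ movements of $\rho$ within the epoch sum to at most $\eta^2\sum\Gamma/8\le8d^2$. A reset adds at most $4\le d^2$. This proves the second bound in \eqref{eq:move}.

\emph{Step 4: all epochs.} Let $\eta_*=\eta_02^{-(N_i-1)}$ be the step size in round $T$. If $N_i\ge2$, the previous epoch accumulated a squared error of at least $(2\eta_*)^{-2}$. So in all cases $1/\eta_*\le\max\{1/\eta_0,2\sqrt{E_i}\}$, which gives the bound on $N_i$. Swap regret is subadditive over epochs, and by \eqref{eq:R} an epoch contributes at most $8d\log(2d^2)/\eta$. The values $1/\eta$ sum to at most $2/\eta_*$. This proves \eqref{eq:regret}. \qed

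\subsection{Proof of Lemma~\ref{lem:novel}}

The argument uses the determinant potential from the barycentric spanners of \citet{AK08}.

There are $k$ monomials of degree at most $q$ in $q$ variables. For $s_0\in K$ and $r>0$, let $\phi(s)\in\R^k$ list these monomials evaluated at $(s-s_0)/r$. By Taylor's theorem and compactness, there are $r_0\in(0,1]$ and $M\ge1$ with the following property. For all $s_0\in K$ and $r\le r_0$ there is a matrix $A$, with entries bounded by $M$, such that
\[
\norm{\Psi(s)-A\phi(s)}_\infty\le Mr^{q+1}\qquad\text{for all }s\in K\text{ with }\norm{s-s_0}_\infty\le r .
\]
Put $\theta=r^{q+1}=\varepsilon/M'$, where the constant $M'\ge(4k+1)M$ is large enough that $r\le r_0$. Cover $K$ by $O(r^{-q})$ such cubes.

Fix one cube, and go through the terms of an $\varepsilon$-novel sequence that lie in it. Maintain a basis $b_1,\ldots,b_k$ of $\R^k$, initially $\theta$ times the standard basis. For the current term $s$, write $\phi(s)=\sum_j\lambda_jb_j$.

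Suppose that all $|\lambda_j|\le2$. Each $b_j$ is either an initial vector or equals $\phi(s_\tau)$ for an earlier term. Drop the initial vectors, and combine the corresponding $\Psi(s_\tau)$ with the same coefficients. This approximates $\Psi(s)$ to within $2kM\theta+(2k+1)M\theta\le\varepsilon$, contradicting novelty.

So some $|\lambda_j|>2$. Replace $b_j$ by $\phi(s)$, which more than doubles $|\det(b_1,\ldots,b_k)|$. This determinant starts at $\theta^k$, and never exceeds $k^{k/2}$ because all entries lie in $[-1,1]$. The cube therefore contains at most $k\log_2(\sqrt k/\theta)$ terms. In total there are $O\bigl(\theta^{-q/(q+1)}\log(\sqrt k/\theta)\bigr)=O(1/\varepsilon)$ terms. \qed

\section{The closed-loop system}\label{app:loop}

We prove Lemma~\ref{lem:loop}.

\emph{Step 1: the idealized dynamics.} Let $K$ be the set of tuples $s=(z,g,(\rho_i,\eta_i)_{i\in\cL})$, where $z\in Z$, $g\in\cG$, $\rho_i$ is a distribution on $\mathcal T_i$, and $\eta_i\in[0,\eta_0]$. It is compact and semianalytic. Let $Q=\prod_{i\in\cL}[0,1]^{d_i}$. For $s\in K$ and $\mu\in Q$, let $\xi(s,\mu)$ be the profile in which the outsiders play $X(z)$ and learner $i$ plays $\Pi(\rho_i,\eta_i,\mu_i)$. Let $\Lambda(s,\mu)\in Q$ list the learners' loss vectors at this profile. Both maps are analytic. By \eqref{eq:multi} and \eqref{eq:lip},
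\begin{equation}\label{eq:contract}
\norm{\Lambda(s,\mu)-\Lambda(s,\mu')}_\infty\le4d\sum_{i\in\cL}\eta_i\norm{\mu_i-\mu_i'}_\infty\le\tfrac12\norm{\mu-\mu'}_\infty .
\end{equation}
So $\Lambda(s,\cdot)$ has a unique fixed point $\mu^*(s)\in Q$. Define
\[
H_i(s)=\mu_i^*(s),\qquad F(s)=\Bigl(U\bigl(z,g,\xi(s,\mu^*(s))\bigr),\ g,\ (\rho_i,\eta_i)_{i\in\cL}\Bigr)\in K .
\]

\emph{Step 2: analyticity.} It suffices to show that $\mu^*$ is analytic. Since $Q$ is the closure of its interior, \eqref{eq:contract} shows that $\partial_\mu\Lambda$ has $\ell_\infty$ operator norm at most $1/2$ on $K\times Q$. Let $Q_\epsilon$ be the closed $\ell_\infty$ neighborhood of $Q$ of radius $\epsilon$. By compactness, there are $\epsilon>0$ and an open set $O\supset K$ such that $\Lambda$ is analytic near $O\times Q_\epsilon$ and $\norm{\partial_\mu\Lambda}\le2/3$ on $O\times Q_\epsilon$. Shrinking $O$, we may also assume that $\Lambda(O\times Q)\subseteq Q_{\epsilon/6}$. Then, for each $s\in O$, the map $\Lambda(s,\cdot)$ is a contraction from $Q_\epsilon$ into $Q_{5\epsilon/6}$. Its unique fixed point extends $\mu^*$ to $O$, and is analytic by the analytic implicit function theorem.

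\emph{Step 3: the actual run.} Put $s^t=(z^t,g,(\rho_i^t,\eta_i^t)_{i\in\cL})$, and stack the learners' losses and forecasts as $\ell^t,\hat\ell^t\in Q$. Then $x^t=\xi(s^t,\hat\ell^t)$ and $\ell^t=\Lambda(s^t,\hat\ell^t)$. Let $\kappa_t=4d\sum_{i\in\cL}\eta_i^te_i^t$. By Cauchy--Schwarz and \eqref{eq:move}, with $N=\max_{i\in\cL}N_i$,
\begin{equation}\label{eq:kappa}
\sum_{t=1}^T\kappa_t^2\le32\,n^2d^2N .
\end{equation}
By \eqref{eq:contract}, $\norm{\ell^t-\Lambda(s^t,\ell^t)}_\infty\le\kappa_t$, and so $\norm{\ell^t-\mu^*(s^t)}_\infty\le\kappa_t+\frac12\norm{\ell^t-\mu^*(s^t)}_\infty$. Rearranging, and then using \eqref{eq:lip}, we obtain
\begin{equation}\label{eq:track}
\norm{\ell^t-\mu^*(s^t)}_\infty\le2\kappa_t,\qquad\norm{x^t-\xi(s^t,\mu^*(s^t))}_1\le4d\sum_{i\in\cL}\eta_i^t(e_i^t+2\kappa_t)\le2\kappa_t .
\end{equation}
Since $U$ is Lipschitz, it follows that $\nu_1\le2\kappa_1$ and, for $t\ge2$,
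\[
\nu_t\le2\kappa_t+C\kappa_{t-1}+\norm{z^t-U(z^{t-1},g,x^{t-1})}_2+\sum_{i\in\cL}\bigl(\norm{\rho_i^t-\rho_i^{t-1}}_1+|\eta_i^t-\eta_i^{t-1}|\bigr).
\]
Square and sum over $t\le T$. By \eqref{eq:kappa} and \eqref{eq:move}, and because each step size changes fewer than $N$ times, the sum is at most $C(V_T+N)$. \qed

\section{The lower bound and an example}\label{app:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the learner lose $1$ when the two actions match and $0$ otherwise, so that her loss vector is the opponent's mixed strategy. Let $Z$ be the unit circle in $\mathbb C$. Put $U(z)=z^4$ and $X(z)=(f(\operatorname{Re}z),1-f(\operatorname{Re}z))$. Here $f:\R\to[0,1]$ equals $0$ on $[\frac12,\infty)$ and $1$ on $(-\infty,-\frac12]$. We may take $f$ to be $C^\infty$, or piecewise linear.

For bits $b_1,b_2,\ldots$, start from $z^1=\exp(2\pi\mathrm i\theta)$ with $\theta=\sum_t2b_t4^{-t}$. Then $\theta\in[0,\frac16]$ if $b_1=0$, and $\theta\in[\frac12,\frac23]$ if $b_1=1$. Also $U$ shifts the bits. So the loss vector in round $t$ is $(b_t,1-b_t)$, and every bit sequence arises.

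Given the first $T_0$ bits, draw the next $T-T_0$ uniformly at random. On these rounds the learner's expected loss is $(T-T_0)/2$. By Khintchine's inequality, the better action has expected loss at most $(T-T_0)/2-\sqrt{(T-T_0)/8}$ on them. So the expected regret at time $T$ is at least $\sqrt{(T-T_0)/8}-T_0$, which exceeds $\sqrt T/4$ for large $T$. Fix a continuation that attains this, and repeat. For a randomized rule, apply the argument to its expected regret.
\end{proof}

\paragraph{Hedge with decreasing step sizes.}
Let $x^t\propto\exp(-\eta_t\sum_{\tau<t}\ell^\tau)$ with $\eta_t=\eta/\sqrt t$. Then $x^{t+1}\propto(x^t)^{\beta_t}\exp(-\eta_{t+1}\ell^t)$, where $\beta_t=\sqrt{t/(t+1)}$. Take the state $(x^t,\eta_{t+1})$, and let $U$ make one multiplicative update with the stored step size, leaving that step size unchanged.

For $\beta\in(0,1]$ and $p_\beta\propto x^\beta$, we have $p_\beta\le x^\beta$ coordinatewise. Hence
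\[
\norm{\partial_\beta p_\beta}_1\le2\,\mathbb E_{p_\beta}[-\log x]\le\frac2\beta\,\mathbb E_{p_\beta}[-\log p_\beta]\le\frac{2\log d}\beta .
\]
So the power $\beta_t$ moves the strategy by $O(1/t)$. The multiplicative update is Lipschitz, and the step size changes by $O(t^{-3/2})$. Therefore $\sup_TV_T<\infty$, uniformly over all games.

\end{document}
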